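\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{con}{Conventions}

\DeclareMathOperator{\ord}{ord}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}

\title{Weakly special surfaces and cyclic fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bartsch and Javanpeykar that the affine plane minus the curve $x^2y^3=1$ is weakly special but not Campana-special. In place of their fibration theorem, we use that this surface contains the unit bidisc, which forces its fundamental group to be cyclic. The same argument handles arbitrary coprime exponents, any number of variables, and punctures.
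\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short, self-contained proof of the following result of Bartsch and Javanpeykar \cite[Theorem~A]{BJ}, whose paper contains the first weakly special nonspecial surfaces.

\begin{alphtheorem}[Propositions~\ref{prop:ws} and~\ref{prop:nonspecial}]\label{thm:main}
Over any field of characteristic zero, $\Aff^2\setminus Z(x^2y^3-1)$ is weakly special and is not special.
\end{alphtheorem}

The proof occupies Section~\ref{section:surface}. We first recall the two notions, in the form used in \cite{BJ}, and compare our argument with earlier work.

\subsection{Weakly special varieties}

A smooth quasi-projective variety $V$ is of \emph{log-general type} if $K_{\overline V}+D$ is big for one (equivalently, every) smooth projective compactification $\overline V$ with snc boundary $D$. An arbitrary variety $Y$ is of log-general type if it receives a proper birational morphism from such a $V$. A rational map is \emph{strictly rational} if it becomes a morphism on some proper birational modification of its source.

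\begin{definition}
Let $X$ be a smooth quasi-projective variety over $k$. We call $X$ \emph{weakly special} if, whenever $X'\to X_{\overline k}$ is a connected finite \'etale cover and $X'\dashrightarrow Y$ is a dominant strictly rational map with $Y$ of log-general type, the variety $Y$ is a point.
\end{definition}

\subsection{Special varieties}

Let $f\colon X\to Y$ be a dominant morphism of smooth varieties. For a prime divisor $D$ on $Y$, let $m_D$ be the least coefficient in $f^*D$ of a component dominating $D$, with $m_D=\infty$ if there is no such component. The \emph{orbifold base divisor} of $f$ is $\Delta_f=\sum_D(1-\frac1{m_D})D$.

A dominant rational map $f\colon X\dashrightarrow Y$ of smooth varieties is of \emph{general type} if $K_{Y'}+\Delta_{f'}$ is big whenever $f$ induces a morphism $f'\colon X'\to Y'$ from a smooth proper birational modification $X'$ of $X$ to a smooth proper model $Y'$ of $Y$.

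\begin{definition}[Campana \cite{Ca04,Ca11}]
A variety $X$ over $k$ is \emph{special} if $X_{\overline k}$ has a resolution of singularities which carries no map of general type with positive-dimensional target.
\end{definition}

Special varieties are weakly special, and Bogomolov--Tschinkel \cite{BT} showed that the converse fails for projective threefolds. Further projective examples appear in \cite{RTW,BCJW,Jav}. For smooth projective surfaces the two notions agree.

\subsection{Fibrations and fundamental groups}

In \cite{BJ}, weak specialness is deduced from a general theorem on families of weakly special varieties without divisible fibres \cite[Theorem~B]{BJ}. Its proof compactifies a given cover over the base, studies the connected components of the fibres, and applies \cite[Lemma~2.1]{BCJW} to see that the Stein factorization is \'etale. It then uses that log-general type is inherited by general members of a covering family, and that strict rationality descends along flat or proper surjections.

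None of these steps is needed for Theorem~\ref{thm:main}. The fundamental group of the surface has three evident generators, and two of them contract inside the unit bidisc. The group is therefore cyclic, which rules out targets of dimension one. It also shows that every connected finite \'etale cover is given by $z^d=1-x^2y^3$. Such a cover contains the product of a curve with $\Gm$, which rules out targets of dimension two.

This division into cases is modelled on Campana's description of weakly special projective surfaces as those with $\kappa\leq1$ and virtually abelian fundamental group \cite[Corollary~6.10]{CaSurvey}. The Bogomolov--Tschinkel threefolds are likewise treated by first computing the fundamental group and then excluding targets of each dimension; see \cite{BT,RTW}. The cyclicity itself is known: Cogolludo-Agust\'in and Elduque \cite{CE} prove that the complement of $r$ generic fibres of a primitive polynomial on $\CC^2$ has free fundamental group of rank $r$. We prove the case we need directly. For nonspecialness we keep the argument of \cite{BJ}, and check it on every birational model.

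The method also recovers the more general examples of \cite[Corollaries~2.9 and~2.10]{BJ}.

\begin{alphtheorem}[Section~\ref{section:further}]\label{thm:general}
Let $a_1,\ldots,a_n$ be positive integers with greatest common divisor one. Let $U$ be an open subset of $\Aff^n\setminus Z(x_1^{a_1}\cdots x_n^{a_n}-1)$ whose complement has codimension at least two. Then $U$ is weakly special. If all $a_i\geq2$, then $U$ is not special.
\end{alphtheorem}

We do not reprove the fibration theorem, which has other applications in \cite{BJ}.

\begin{con}
Throughout, $k$ is a field of characteristic zero, and varieties are geometrically integral. For a complex variety, $\pi_1$ denotes the topological fundamental group.
\end{con}

\section{The complement of the curve \texorpdfstring{$x^2y^3=1$}{x2y3=1}}\label{section:surface}

In this section we prove Theorem~\ref{thm:main}. Besides covering space theory, we use two textbook facts about smooth quasi-projective complex varieties.

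\begin{enumerate}[label=(F\arabic*)]
\item\label{fact:pi1} If $V^\circ\subseteq V$ is a dense Zariski open subset, then $\pi_1(V^\circ)\to\pi_1(V)$ is surjective. It is bijective if $V\setminus V^\circ$ has codimension at least two.
\item\label{fact:log} If $W\to V$ is a dominant morphism, $\dim W=\dim V$, and $V$ is of log-general type, then so is $W$.
\end{enumerate}
The first follows by putting loops and discs in general position. The second holds because logarithmic pluricanonical forms pull back to logarithmic pluricanonical forms \cite[Chapter~11]{Iitaka}.

Write $X=\Aff^2\setminus Z(x^2y^3-1)$ and $X^\circ=X\setminus Z(xy)$. Put $t=x^2y^3$ and $u=xy$. Since $x=u^3/t$ and $y=t/u^2$, we have an isomorphism
\begin{equation}\label{eq:product}
(t,u)\colon X^\circ\xrightarrow{\ \sim\ }(\Aff^1\setminus\{0,1\})\times\Gm.
\end{equation}

\begin{lemma}\label{lemma:cyclic}
If $k=\CC$, then $\pi_1(X)$ is cyclic.
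\end{lemma}
\begin{proof}
Take $(x,y)=(\frac12,\frac12)$ as base point. By \eqref{eq:product}, the group $\pi_1(X^\circ)$ is generated by three loops: the circle $|u|=\frac14$ with $t$ fixed, the circle $|t|=\frac1{32}$ with $u$ fixed, and a loop around $t=1$ with $u$ fixed. By \ref{fact:pi1}, these also generate $\pi_1(X)$. Along the first two we have $|x|=|y|=\frac12$. They therefore lie in the bidisc $\{|x|<1,\ |y|<1\}$, which is contractible and contained in $X$. Hence the third loop generates $\pi_1(X)$.
\end{proof}

\begin{proposition}\label{prop:ws}
The surface $X$ is weakly special.
\end{proposition}
\begin{proof}
A counterexample over $\overline k$ involves finitely many varieties and morphisms, so it is defined over a countable algebraically closed subfield. Embedding that subfield in $\CC$, we may assume that $k=\CC$.

Suppose that a connected finite \'etale cover $X'\to X$ of degree $d$ has a dominant strictly rational map to a positive-dimensional variety $Y$ of log-general type. Choose proper birational morphisms $X''\to X'$ and $V\to Y$ such that $X''\dashrightarrow Y$ is a morphism and $V$ is smooth, quasi-projective and of log-general type. By the valuative criterion for these two proper morphisms, the induced map $X'\dashrightarrow V$ is defined at every point of codimension one. We thus obtain a dominant morphism
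\[ h\colon W\to V,\qquad W\subseteq X'\text{ open},\qquad X'\setminus W\text{ finite}. \]

\emph{Suppose that $\dim V=1$.} By \ref{fact:pi1}, the group $\pi_1(W)=\pi_1(X')$ is a subgroup of $\pi_1(X)$, so it is cyclic by Lemma~\ref{lemma:cyclic}. Its image in $\pi_1(V)$ has finite index. Indeed, a curve in $W$ on which $h$ is nonconstant becomes, after shrinking, a finite \'etale cover of a dense open $V^\circ\subseteq V$, and $\pi_1(V^\circ)$ surjects onto $\pi_1(V)$. It follows that the first Betti number of $V$ is at most one. If $\overline V$ is the smooth completion of $V$ and $D$ is its boundary, then
\[ \deg(K_{\overline V}+D)=-\chi_{\mathrm{top}}(V)\leq b_1(V)-1\leq0, \]
a contradiction.

\emph{Suppose that $\dim V=2$.} The equation $z^d=1-t$ defines a finite \'etale cover of $X$ of degree $d$. By \eqref{eq:product}, its restriction to $X^\circ$ is
\[ C\times\Gm,\qquad\text{where } C=\{z\in\Aff^1 : z\neq0,\ z^d\neq1\}. \]
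In particular, this cover is connected. As a cyclic group has at most one subgroup of index $d$, it is isomorphic to $X'$. After deleting finitely many points from $C$, we have $C\times\Gm\subseteq W$, so $C\times\Gm$ is of log-general type by \ref{fact:log}. But its log canonical divisor on $\overline C\times\PP^1$ is pulled back from $\overline C$, because $K_{\PP^1}+[0]+[\infty]\sim0$. This divisor is not big, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nonspecial}
The surface $X$ is not special.
\end{proposition}
\begin{proof}
We may assume that $k=\overline k$. Let $X'\to X$ be any proper birational morphism with $X'$ smooth, and let $f\colon X'\to\PP^1$ be the morphism given by $t$. Its fibres over $1$ and $\infty$ are empty. Since $x$ and $y$ are regular on $X'$, each component $E$ of the fibre over $0$ has multiplicity
\[ \ord_E(t)=2\ord_E(x)+3\ord_E(y)\geq2. \]
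Therefore $\deg(K_{\PP^1}+\Delta_f)\geq-2+1+1+\frac12>0$. As $X'$ was arbitrary and a curve has a unique smooth proper model, $t$ defines a map of general type on every resolution of $X$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Higher dimensions and punctures}\label{section:further}

In this section we prove Theorem~\ref{thm:general}. The only new step is to cut the source down to the dimension of the target.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $t=x_1^{a_1}\cdots x_n^{a_n}$ and $X=\Aff^n\setminus Z(t-1)$. If all $a_i\geq2$, then $\ord_E(t)=\sum_i a_i\ord_E(x_i)$ is at least two whenever it is positive. The proof of Proposition~\ref{prop:nonspecial} then shows that $U$ is not special.

To prove weak specialness, we may again assume that $k=\CC$. Extending $(a_1,\ldots,a_n)$ to a basis of $\mathbb{Z}^n$ gives monomial coordinates $t,u_1,\ldots,u_{n-1}$ on $\Gm^n$, and hence an isomorphism
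\[ X\setminus Z(x_1\cdots x_n)\cong(\Aff^1\setminus\{0,1\})\times\Gm^{n-1}. \]
Take $x_1=\cdots=x_n=\frac12$ as base point. Rotating one of the new coordinates about $0$ preserves every $|x_i|$, so the resulting $n$ loops contract in the open unit polydisc, which lies in $X$. As in Lemma~\ref{lemma:cyclic}, we conclude that $\pi_1(U)=\pi_1(X)$ is cyclic. Every connected finite \'etale cover of $U$ is therefore the restriction of a cover $X'\to X$ given by $z^d=1-t$. With $C$ as above, $X'$ contains $P=C\times\Gm^{n-1}$ as an open subset.

Suppose that $U$ is not weakly special. As in Proposition~\ref{prop:ws}, we obtain a dominant morphism $h\colon W\to V$, where $W$ is open in such an $X'$ with complement of codimension at least two, and $V$ is smooth, quasi-projective, of log-general type and of dimension $p\geq1$. The case $p=1$ is excluded exactly as before, so $p\geq2$.

The differential of $h$ generically has rank $p$. We may thus choose $p$ of the coordinates $z,u_1,\ldots,u_{n-1}$ such that the corresponding partial derivatives of $h$ are generically independent. Fixing the remaining coordinates at general values gives a subvariety $S\subseteq P$, isomorphic to $\Gm^p$ or $C\times\Gm^{p-1}$, such that $S\cap W\to V$ is dominant and $S\setminus W$ has codimension at least two in $S$. By \ref{fact:log}, the variety $S\cap W$ is of log-general type. So is $S$, since logarithmic pluricanonical forms extend across subsets of codimension at least two. This is impossible, because $S$ has a factor $\Gm$.
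\end{proof}

\begin{remark}
As noted in \cite[Corollary~2.9]{BJ}, the variety $U$ is special if one of the exponents, say $a_1$, equals one. This too can be seen without a fibration theorem. The functions $1-t,x_2,\ldots,x_n$ identify $X\setminus Z(x_2\cdots x_n)$ with $\Gm^n$. Connected algebraic groups are special \cite[Lemma~2.11]{Bartsch}, and a smooth special variety remains special when a closed subset of codimension at least two is removed \cite[Theorem~G]{BJL}. Thus $U$ has a special dense open subset. Since shrinking the source of a map can only enlarge its orbifold base divisor, $U$ is special.
\end{remark}

\end{document}
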